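\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\en}{\mathcal{F}}
\newcommand{\nl}{\mathcal{J}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the stability of the ball]{A short proof of the stability of the ball\\ for attractive-repulsive energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonacini, Cristoferi and Topaloglu determined the masses for which the second variation of a power-law attractive-repulsive energy at the ball has a sign. They also proved that, beyond the two thresholds, the ball is a quantitative local minimizer or maximizer among uniformly close sets. We give a short, self-contained proof of their theorem, including the explicit thresholds. A single expansion of the energy, valid for measurable sets, yields both the second variation and the local optimality, with no reduction to nearly-spherical sets, mass transport or fixed point argument. The case analysis behind the upper threshold is replaced by the concavity of a power function.
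\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Motivated by models of swarming, Burchard, Choksi and Topaloglu \cite{BurChoTop} studied the problem of minimizing the energy
\begin{equation}\label{eq:energy}
\en(E)\defeq\nl_{-\alpha}(E)+\nl_\beta(E),\qquad \nl_\sigma(E)\defeq\int_E\int_E|x-y|^\sigma\dd x\dd y,
\end{equation}
over measurable sets $E\subset\R^d$ of prescribed volume $m$. Throughout the paper $d\geq2$, $\alpha\in(0,d-1)$ and $\beta>0$. We write $\omega_d\defeq|B_1|$ and $r(m)\defeq(m/\omega_d)^{1/d}$, so that $|B_{r(m)}|=m$.

Frank and Lieb \cite{FraLie21} showed that balls are the only minimizers when $m$ is large. For $\beta=2$, the exact range of masses for which balls minimize was found in \cite{BurChoTop} when $\alpha=d-2$, and by Luo and Wei \cite{LuoWei} when $d-2<\alpha<d-1$. The corresponding local question was settled for all $\alpha$ and $\beta$ by Bonacini, Cristoferi and Topaloglu \cite{BCT}, whose thresholds also enter the study of \eqref{eq:energy} with an added perimeter term \cite{BonTop}.

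\medskip

The purpose of this paper is to give a simpler proof of the main theorem of \cite{BCT}. To state it, set
\begin{equation}\label{eq:gamma**}
\beta_*\defeq\frac{6d+2+\alpha(d-1)}{d-1-\alpha},\qquad
\gamma_{**}\defeq\frac{\alpha(d-\alpha)}{\beta(d+\beta)}\cdot\frac{\nl_{-\alpha}(B_1)}{\nl_\beta(B_1)},
\end{equation}
\begin{equation}\label{eq:gamma*}
\gamma_*\defeq
\begin{cases}
\displaystyle\frac{2d+2+\beta}{2d+2-\alpha}\,\gamma_{**}&\text{if }\beta\geq\beta_*,\\[3ex]
\displaystyle\frac{(2d-\alpha)(d-1+\beta)}{(2d+\beta)(d-1-\alpha)}\,\gamma_{**}&\text{if }\beta<\beta_*,
\end{cases}
\end{equation}
and define the mass thresholds and the asymmetry by
\begin{equation}\label{eq:masses}
m_*\defeq\omega_d\,\gamma_*^{\frac{d}{\alpha+\beta}},\qquad
m_{**}\defeq\omega_d\,\gamma_{**}^{\frac{d}{\alpha+\beta}},\qquad
\Delta(E)\defeq\inf_{y\in\R^d}|E\triangle B_{r(|E|)}(y)|.
\end{equation}
A set is called stable if, along every volume-preserving flow, the first variation vanishes and the second is nonnegative (see Section~\ref{subsec:var}).

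\begin{theorem}[{\cite[Theorem~1.1]{BCT}}]\label{thm:main}
For all $\alpha\in(0,d-1)$, $\beta>0$ and $m>0$, the following hold.
\begin{enumerate}
\item $B_{r(m)}$ is volume-constrained stable for $\en$ exactly when $m\geq m_*$.
\item $B_{r(m)}$ is volume-constrained stable for $-\en$ exactly when $m\leq m_{**}$.
\item If $m\notin[m_{**},m_*]$, there are $\overline C,\bar\e>0$, depending only on $d,\alpha,\beta,m$, such that
\begin{align*}
\en(E)-\en(B_{r(m)})&\geq\overline C\,\Delta(E)^2&&\text{when }m>m_*,\\
\en(E)-\en(B_{r(m)})&\leq-\overline C\,\Delta(E)^2&&\text{when }m<m_{**},
\end{align*}
whenever $E$ is measurable, $|E|=m$, and $B_{r(m)(1-\bar\e)}(x_0)\subset E\subset B_{r(m)(1+\bar\e)}(x_0)$ for some $x_0\in\R^d$.
\end{enumerate}
\end{theorem}

The proof in \cite{BCT} takes the second variation formula and its eigenvalues from \cite{FFMMM,Asc}, and identifies the thresholds by several inductions and case distinctions. It then establishes (3) for nearly-spherical sets in the manner of Fuglede \cite{Fug}. General sets are reached through the construction of Fusco and Pratelli \cite{FusPra}, which modifies the competitor three times and then adjusts its center.

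Here the competitor is only translated. We integrate $\chi_E-\chi_{B_1}$ along rays and expand the energy in terms of the resulting function on the sphere. This device, together with the use of the bathtub principle on each ray, is taken from Christ \cite{Chr}, as presented by Frank and Lieb \cite{FraLie19}. The closest precedent is the work of Burchard and Chambers \cite{BurCha}, who carry it out for the kernel $|x|^{-\alpha}$.

Our version, Proposition~\ref{prop:expansion}, does not rearrange the mass on the rays. It keeps as a term of the expansion a weighted measure $D(E)$ of $E\triangle B_1$, which for $d=2$ is familiar from the stability of vortex patches \cite{SidVeg}. The outcome is an asymptotic equality, so it gives the second variation as well as both inequalities in (3). Moreover, the first harmonic only needs to be small compared with $D(E)$. We can therefore center $E$ at its barycenter, whereas the center in \cite{FraLie19} comes from Brouwer's theorem.

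The second simplification concerns the thresholds. As in \cite{BCT}, they are the supremum and the infimum of a multiple of $(1-p_k)/(1-q_k)$, where $p_k$ and $q_k$ are normalized eigenvalues of the two kernels. The supremum is delicate because $q_k$ changes sign repeatedly when $\beta$ is large. We observe that, for $\theta\in(0,1]$, the inequality $|q_k|\leq p_k^\theta$ propagates from $k=3$ to all larger $k$. The concavity of $p\mapsto p^\theta$ then settles all values of $\beta$ and $k$ at once.

The only external results we use, beyond calculus and integration theory, are the completeness of spherical harmonics and the Funk--Hecke theorem. After rescaling we may work with sets of volume $|B_1|$ and with the functional
\[
\en_\gamma(E)\defeq\int_E\int_EK(x-y)\dd x\dd y,\qquad K(x)\defeq|x|^{-\alpha}+\gamma|x|^\beta,\qquad\gamma>0.
\]

\medskip\noindent\textbf{Structure of the paper.}
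Section~\ref{sec:stability} contains the expansion of the energy and the characterization of stability. Section~\ref{sec:local} deduces the local optimality of the ball and ends with the proof of Theorem~\ref{thm:main}. The thresholds are evaluated in Appendix~\ref{sec:appendix}.

\section{Stability of the ball}\label{sec:stability}

The goal of this section is Theorem~\ref{thm:stability}, the rescaled form of the first two assertions of Theorem~\ref{thm:main}. We write $S\defeq\partial B_1$. Integrals in $\xi,\eta\in S$ are taken with respect to $\mathcal H^{d-1}$, and $\|\cdot\|$ is the norm of $L^2(S)$.

\subsection{Decomposition in spherical harmonics}\label{subsec:harm}

Every $u\in L^2(S)$ is an orthogonal sum $u=\sum_{k\geq0}u_k$, with $u_k$ a spherical harmonic of degree $k$. Let $g$ be a real function with $\int_S|g(\eta_1)|\dd\eta<\infty$. The Funk--Hecke theorem states that there are real numbers $\lambda_k$ such that
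\[
\int_Sg(\xi\cdot\eta)Y(\eta)\dd\eta=\lambda_kY(\xi)
\]
for all $\xi\in S$ and all spherical harmonics $Y$ of degree $k$ (see \cite[Section~3.4]{Gro}; unbounded $g$ are covered by truncation). From $2|u(\xi)u(\eta)|\leq u(\xi)^2+u(\eta)^2$ we get
\begin{equation}\label{eq:schur}
\int_S\int_S|g(\xi\cdot\eta)u(\xi)u(\eta)|\dd\xi\dd\eta\leq\|u\|^2\int_S|g(\eta_1)|\dd\eta.
\end{equation}
Hence the quadratic form with kernel $g(\xi\cdot\eta)$ is continuous on $L^2(S)$, and it equals $\sum_k\lambda_k\|u_k\|^2$.

For $\sigma>1-d$ this applies to the kernel $|\xi-\eta|^\sigma$, whose eigenvalues we call $\lambda_k(\sigma)$. We also need the radial function $\psi_\sigma(|x|)\defeq\int_{B_1}|x-y|^\sigma\dd y$. The formulas in the next lemma are known, see \cite{FFMMM,BurCha,Asc,BCT}. We derive them without special functions.

\begin{lemma}\label{lem:eigen}
Let $\sigma>1-d$. Then
\begin{equation}\label{eq:recursion}
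\lambda_{k+1}(\sigma)=\frac{2k-\sigma}{2k+2d-2+\sigma}\,\lambda_k(\sigma)\quad\text{for }k\geq0,\qquad\lim_{k\to\infty}\lambda_k(\sigma)=0.
\end{equation}
Moreover $\psi_\sigma$ is of class $C^1$, and
\begin{equation}\label{eq:lambda1}
\psi_\sigma'(1)=-\lambda_1(\sigma)=\frac{\sigma(d+\sigma)(2d+\sigma)}{4d\omega_d(d-1+\sigma)}\,\nl_\sigma(B_1).
\end{equation}
\end{lemma}

\begin{proof}
Let $w\defeq\eta_1+i\eta_2$. Since $w^k$ is a complex spherical harmonic of degree $k$ which equals $1$ at $e_1$, we have $\lambda_k=\int_S|e_1-\eta|^\sigma w^k\dd\eta$. Consider the complex tangent field
\[
V\defeq(e_1+ie_2-w\eta)-i(\eta_1e_2-\eta_2e_1),
\]
which vanishes at $e_1$. The first bracket is the tangential gradient of $w$, and the second generates a rotation. Thus
\[
\dive_SV=-(d-1)w,\qquad V\cdot\nabla w=w(1-w),\qquad V\cdot\nabla\eta_1=(1+w)(1-\eta_1),
\]
where the dot product is complex bilinear. As $|e_1-\eta|^2=2(1-\eta_1)$, it follows that
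\[
\dive_S\bigl(|e_1-\eta|^\sigma w^kV\bigr)=|e_1-\eta|^\sigma\Bigl[\bigl(k-\tfrac\sigma2\bigr)w^k-\bigl(k+d-1+\tfrac\sigma2\bigr)w^{k+1}\Bigr].
\]
Integration over $S$ gives the recursion. Here and below the singularity does not affect the divergence theorem, because removing $B_\delta(e_1)$ creates a boundary term which is $O(\delta^{d-1+\sigma})$. The factor in \eqref{eq:recursion} equals
\begin{equation}\label{eq:factor}
1-\frac{2(d-1+\sigma)}{2k+2d-2+\sigma},
\end{equation}
so $\lambda_k\to0$ by the divergence of the harmonic series.

Since $|x|^\sigma\in W^{1,1}_{\rm loc}(\R^d)$, its convolution with $\chi_{B_1}$ is $C^1$. The divergence theorem in $B_1$, applied to the fields $|y-e_1|^\sigma e_1$ and $|y-e_1|^\sigma(y-e_1)$, gives
\[
-\psi_\sigma'(1)=\lambda_1,\qquad(d+\sigma)\psi_\sigma(1)=\lambda_0-\lambda_1.
\]
By symmetry and scaling,
\[
\nl_\sigma(B_1)=2\int_{B_1}\int_{B_{|x|}}|x-y|^\sigma\dd y\dd x=2\psi_\sigma(1)\int_{B_1}|x|^{d+\sigma}\dd x=\frac{2d\omega_d}{2d+\sigma}\,\psi_\sigma(1).
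\]
Finally, the recursion for $k=0$ reads $-2(d-1+\sigma)\lambda_1=\sigma(\lambda_0-\lambda_1)$. These identities combine to give \eqref{eq:lambda1}.
\end{proof}

The eigenvalues of the full kernel $K(\xi-\eta)$ are
\[
\Lambda_k\defeq\lambda_k(-\alpha)+\gamma\lambda_k(\beta).
\]

\subsection{Expansion of the energy near the ball}\label{subsec:expansion}

Let $0<\e\leq\frac12$, and let $E$ be a measurable set with
\begin{equation}\label{eq:annulus}
|E|=|B_1|,\qquad B_{1-\e}\subset E\subset B_{1+\e}.
\end{equation}
We associate with $E$ the quantities
\[
f\defeq\chi_E-\chi_{B_1},\qquad u(\xi)\defeq\int_0^\infty f(r\xi)r^{d-1}\dd r,\qquad D(E)\defeq\frac2d\int_{E\triangle B_1}\bigl||x|^d-1\bigr|\dd x.
\]
The volume constraint says that $\int f=0$, that is, $u_0=0$.

\begin{proposition}\label{prop:expansion}
Every set $E$ as in \eqref{eq:annulus} satisfies
\begin{equation}\label{eq:bathtub}
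\|u\|^2\leq D(E),\qquad|E\triangle B_1|^2\leq2d\omega_dD(E),
\end{equation}
and
\begin{equation}\label{eq:expansion}
\en_\gamma(E)-\en_\gamma(B_1)=\sum_{k\geq2}(\Lambda_k-\Lambda_1)\|u_k\|^2-\Lambda_1\bigl(D(E)-\|u\|^2\bigr)+o(1)D(E).
\end{equation}
Here $o(1)\to0$ as $\e\to0$, uniformly in $E$, for fixed $d,\alpha,\beta,\gamma$.
\end{proposition}

Since $\Lambda_k\to0$, the coefficient $-\Lambda_1$ is the limit of $\Lambda_k-\Lambda_1$. The nonnegative defect $D(E)-\|u\|^2$, which vanishes when $E$ is bounded by a radial graph, therefore acts as one more harmonic, of infinite degree. This is why general sets need no separate treatment.

\begin{proof}
We write $x=r\xi$ and use the radial variable $s\defeq(r^d-1)/d$, so that $\mathrm dx=\mathrm ds\dd\xi$. Since $sf\geq0$,
\[
u(\xi)=\int f\dd s,\qquad D(E)=2\int_S\int sf\dd s\dd\xi=2\int_S\int|s||f|\dd s\dd\xi.
\]
Set also $v(\xi)\defeq\int|f|\dd s$.

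\medskip\noindent\textit{Step 1: estimates on rays.}
If $h\colon(0,\infty)\to[0,1]$ has integral $M$, then integrating $(s-M)(h-\chi_{(0,M)})\geq0$ gives $M^2\leq2\int sh\dd s$. On a fixed ray, let $M_+$ and $M_-$ be the integrals of $|f|$ over $\{s>0\}$ and $\{s<0\}$. Then $M_+^2+M_-^2\leq2\int|s||f|\dd s$, while $u=M_+-M_-$ and $v=M_++M_-$. Hence
\begin{equation}\label{eq:uv}
\|u\|^2\leq D(E),\qquad\|v\|^2\leq2D(E).
\end{equation}
As $|E\triangle B_1|=\int_Sv\leq(d\omega_d)^{1/2}\|v\|$, this proves \eqref{eq:bathtub}.

\medskip\noindent\textit{Step 2: the linear term.}
With $\psi\defeq\psi_{-\alpha}+\gamma\psi_\beta$ we have
\begin{equation}\label{eq:split}
\en_\gamma(E)-\en_\gamma(B_1)=2\int\psi(|x|)f(x)\dd x+\iint K(x-y)f(x)f(y)\dd x\dd y.
\end{equation}
By \eqref{eq:lambda1}, $\psi(r)=\psi(1)-\Lambda_1s+o(|s|)$ as $r\to1$. Since $\int f=0$ and $f$ vanishes for $|r-1|>\e$, the first term on the right of \eqref{eq:split} equals $(-\Lambda_1+o(1))D(E)$.

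\medskip\noindent\textit{Step 3: the quadratic term.}
For $\xi\neq\eta$ let
\[
g_\e(\xi\cdot\eta)\defeq\max_{r,\rho\in[1-\e,1+\e]}\bigl|K(r\xi-\rho\eta)-K(\xi-\eta)\bigr|.
\]
This tends to $0$ pointwise as $\e\to0$. Since
\[
\tfrac14|\xi-\eta|^2\leq(r-\rho)^2+r\rho|\xi-\eta|^2=|r\xi-\rho\eta|^2\leq9,
\]
it is bounded by $C|\xi-\eta|^{-\alpha}$, with $C$ independent of $\e$. As $\alpha<d-1$, dominated convergence gives $\int_Sg_\e(\eta_1)\dd\eta\to0$.

Now replace $K(r\xi-\rho\eta)$ by $K(\xi-\eta)$ in the last term of \eqref{eq:split}. The error is at most $\int_S\int_Sg_\e(\xi\cdot\eta)v(\xi)v(\eta)\dd\xi\dd\eta$, which is $o(1)D(E)$ by \eqref{eq:schur} and \eqref{eq:uv}. The term itself becomes
\[
\int_S\int_SK(\xi-\eta)u(\xi)u(\eta)\dd\xi\dd\eta=\sum_{k\geq1}\Lambda_k\|u_k\|^2=\sum_{k\geq2}(\Lambda_k-\Lambda_1)\|u_k\|^2+\Lambda_1\|u\|^2.
\]
Adding the result of Step~2 we obtain \eqref{eq:expansion}.
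\end{proof}

\subsection{First and second variations}\label{subsec:var}

Let $X\in C^\infty_{\rm c}(\R^d;\R^d)$, and let $\Phi_t$ solve $\partial_t\Phi_t=X\circ\Phi_t$ with $\Phi_0=\mathrm{id}$. The flow is \emph{volume-preserving on $E$} if $|\Phi_t(E)|=|E|$ for all small $|t|$. The first two derivatives of $t\mapsto\en_\gamma(\Phi_t(E))$ at $t=0$ are denoted by $\delta\en_\gamma(E)[X]$ and $\delta^2\en_\gamma(E)[X]$. As in \cite{BCT}, $E$ is \emph{volume-constrained stable} for $\en_\gamma$ if $\delta\en_\gamma(E)[X]=0$ and $\delta^2\en_\gamma(E)[X]\geq0$ for all such flows. For $-\en_\gamma$ the inequality is reversed.

\begin{corollary}\label{cor:var}
Suppose that the flow of $X$ is volume-preserving on $B_1$, and let $\zeta(\xi)\defeq X(\xi)\cdot\xi$ for $\xi\in S$. Then
\begin{equation}\label{eq:var}
\delta\en_\gamma(B_1)[X]=0,\qquad\delta^2\en_\gamma(B_1)[X]=2\sum_{k\geq2}(\Lambda_k-\Lambda_1)\|\zeta_k\|^2.
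\end{equation}
\end{corollary}

\begin{proof}
Let $E_t\defeq\Phi_t(B_1)$, with $|t|$ small. A change of variables gives
\[
\en_\gamma(E_t)=\int_{B_1}\int_{B_1}K\bigl(\Phi_t(x)-\Phi_t(y)\bigr)\det\nabla\Phi_t(x)\det\nabla\Phi_t(y)\dd x\dd y.
\]
We have $|\Phi_t(x)-\Phi_t(y)|\geq\frac12|x-y|$ and $|\partial_t^j(\Phi_t(x)-\Phi_t(y))|\leq C|x-y|$ for $j=0,1,2$. So the integrand and its first two $t$-derivatives are bounded by a multiple of $K(x-y)$, and $t\mapsto\en_\gamma(E_t)$ is of class $C^2$.

By the implicit function theorem, $E_t=\{r\xi:\xi\in S,\ 0\leq r<R_t(\xi)\}$ with $R_t=1+t\zeta+O(t^2)$ uniformly on $S$. For this set $u=(R_t^d-1)/d=t\zeta+O(t^2)$ and $D(E_t)=\|u\|^2$. The sequence $(\Lambda_k)$ is bounded, so \eqref{eq:expansion} with $\e=C|t|$ becomes
\[
\en_\gamma(E_t)-\en_\gamma(B_1)=t^2\sum_{k\geq2}(\Lambda_k-\Lambda_1)\|\zeta_k\|^2+o(t^2).\qedhere
\]
\end{proof}

\subsection{The stability thresholds}\label{subsec:thresholds}

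It remains to find the sign of $\Lambda_k-\Lambda_1$. For $j,k\geq1$ let
\[
a_j\defeq\frac{2j+\alpha}{2j+2d-2-\alpha},\qquad b_j\defeq\frac{2j-\beta}{2j+2d-2+\beta},\qquad p_k\defeq\prod_{j=1}^{k-1}a_j,\qquad q_k\defeq\prod_{j=1}^{k-1}b_j.
\]
From these definitions and \eqref{eq:factor},
\begin{equation}\label{eq:ab}
0<a_j<1,\qquad-1<b_j<a_j,\qquad(a_j)\text{ and }(b_j)\text{ are increasing}.
\end{equation}
By Lemma~\ref{lem:eigen} we have $\lambda_k(-\alpha)=p_k\lambda_1(-\alpha)$ and $\lambda_k(\beta)=q_k\lambda_1(\beta)$, with $\lambda_1(-\alpha)>0>\lambda_1(\beta)$ and $p_k,q_k\to0$. Therefore, for $k\geq2$,
\begin{equation}\label{eq:gap}
\Lambda_k-\Lambda_1=|\lambda_1(\beta)|\,(1-q_k)\,(\gamma-\kappa X_k),\qquad\text{where}\quad\kappa\defeq\frac{\lambda_1(-\alpha)}{|\lambda_1(\beta)|},\quad X_k\defeq\frac{1-p_k}{1-q_k},
\end{equation}
and $1-q_k\geq1-|b_1|>0$. In Corollary~\ref{cor:appendix} we show that
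\begin{equation}\label{eq:supinf}
\sup_{k\geq2}\kappa X_k=\gamma_*,\qquad\inf_{k\geq2}\kappa X_k=\gamma_{**}.
\end{equation}

\begin{theorem}[Stability of $B_1$]\label{thm:stability}
The ball $B_1$ is volume-constrained stable for $\en_\gamma$ exactly when $\gamma\geq\gamma_*$, and for $-\en_\gamma$ exactly when $\gamma\leq\gamma_{**}$.
\end{theorem}

\begin{proof}
By \eqref{eq:gap} and \eqref{eq:supinf}, the condition $\gamma\geq\gamma_*$ is equivalent to $\Lambda_k\geq\Lambda_1$ for all $k\geq2$. By Corollary~\ref{cor:var} this implies stability for $\en_\gamma$.

Conversely, given $k\geq2$, let $P(x)\defeq\operatorname{Re}(x_1+ix_2)^k$ and choose $X\in C^\infty_{\rm c}(\R^d;\R^d)$ equal to $\nabla P$ in $B_2$. Since $\dive X=0$ in $B_2$, the flow is volume-preserving on $B_1$. Moreover $\zeta=kP|_S$ is a nonzero spherical harmonic of degree $k$. By \eqref{eq:var}, stability forces $\Lambda_k\geq\Lambda_1$.

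For $-\en_\gamma$, reverse the inequalities and replace $\gamma_*$ by $\gamma_{**}$.
\end{proof}

\section{Local optimality of the ball}\label{sec:local}

We now apply \eqref{eq:expansion} to an arbitrary competitor, centered at its barycenter.

\begin{theorem}\label{thm:local}
Let $\gamma>0$ lie outside $[\gamma_{**},\gamma_*]$. There are $C_1,\e_1>0$, depending only on $d,\alpha,\beta,\gamma$, such that every measurable set $E$ with $|E|=|B_1|$ and $B_{1-\e_1}(x_0)\subset E\subset B_{1+\e_1}(x_0)$ for some $x_0\in\R^d$ satisfies
\[
\pm\bigl(\en_\gamma(E)-\en_\gamma(B_1)\bigr)\geq C_1\Delta(E)^2,
\]
with the upper sign if $\gamma>\gamma_*$ and the lower sign if $\gamma<\gamma_{**}$.
\end{theorem}

\begin{proof}
Let $c\defeq|\lambda_1(\beta)|(1-|b_1|)\dist(\gamma,[\gamma_{**},\gamma_*])>0$. By \eqref{eq:gap} and \eqref{eq:supinf} we have $\pm(\Lambda_k-\Lambda_1)\geq c$ for all $k\geq2$. Letting $k\to\infty$ gives also $\pm(-\Lambda_1)\geq c$.

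For $\e_1<1$, the barycenter of $E$ lies within distance $2|E\triangle B_1(x_0)|/\omega_d\leq C_d\e_1$ of $x_0$. Both $\en_\gamma$ and $\Delta$ are translation invariant. Taking $\e_1$ small, we may thus assume that the barycenter is the origin and that \eqref{eq:annulus} holds with $\e=(1+C_d)\e_1\leq\frac12$.

Then $\int xf(x)\dd x=0$. The functions $\xi_i/\sqrt{\omega_d}$ form an orthonormal basis of the harmonics of degree one, so by \eqref{eq:bathtub}
\[
\|u_1\|^2=\frac1{\omega_d}\biggl|\int_S\xi\,u(\xi)\dd\xi\biggr|^2=\frac1{\omega_d}\biggl|\int\Bigl(\frac{x}{|x|}-x\Bigr)f(x)\dd x\biggr|^2\leq\frac{\e^2}{\omega_d}|E\triangle B_1|^2\leq2d\e^2D(E).
\]
Since $D(E)-\|u\|^2\geq0$ and $u_0=0$, the expansion \eqref{eq:expansion} yields
\begin{align*}
\pm\bigl(\en_\gamma(E)-\en_\gamma(B_1)\bigr)&\geq c\Bigl(\sum_{k\geq2}\|u_k\|^2+D(E)-\|u\|^2\Bigr)+o(1)D(E)\\
&=c\bigl(D(E)-\|u_1\|^2\bigr)+o(1)D(E)=(c+o(1))D(E).
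\end{align*}
If $\e_1$ is small enough, this is at least $\frac c2D(E)$. By \eqref{eq:bathtub}, the claim follows with $C_1=c/(4d\omega_d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=r(m)$ and $\gamma=r^{\alpha+\beta}$. Then $m=\omega_d\gamma^{d/(\alpha+\beta)}$, so $m_*$ and $m_{**}$ correspond to $\gamma_*$ and $\gamma_{**}$. We have
\[
\en(rE)=r^{2d-\alpha}\en_\gamma(E),\qquad\Delta(rE)=r^d\Delta(E),
\]
and the dilation by $r$ conjugates the flow of $X$ to that of $rX(\cdot/r)$. Hence (1) and (2) follow from Theorem~\ref{thm:stability}, and (3) follows from Theorem~\ref{thm:local} with $\bar\e=\e_1$ and $\overline C=r^{-\alpha}C_1$.
\end{proof}

\appendix
\section{Explicit values of the thresholds}\label{sec:appendix}

We prove \eqref{eq:supinf}, using only the explicit form of $a_j$, $b_j$ and $\kappa$. The following bounds are those of \cite[Lemma~A.1]{BCT}. The easy case $\beta\geq2$ of Step~1 is treated as it is there, and the rest of the proof is different.

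\begin{lemma}\label{lem:appendix}
For every $k\geq2$ one has $X_2\leq X_k\leq\max\{1,X_3\}$.
\end{lemma}

\begin{proof}
\textit{Step 1: the lower bound.}
We must show that
\begin{equation}\label{eq:lower}
\frac{1-q_k}{1-q_2}\leq\frac{1-p_k}{1-p_2}.
\end{equation}
From $q_n-q_{n+1}=q_n(1-b_n)$ and \eqref{eq:factor} we get $q_{n+1}-q_{n+2}=\frac{2n-\beta}{2n+2d+\beta}(q_n-q_{n+1})$, and likewise for $p_n$ with $-\alpha$ in place of $\beta$. Summing these differences gives
\begin{equation}\label{eq:telescope}
\frac{1-q_k}{1-q_2}=\sum_{n=1}^{k-1}\prod_{j=1}^{n-1}\frac{2j-\beta}{2j+2d+\beta},\qquad
\frac{1-p_k}{1-p_2}=\sum_{n=1}^{k-1}\prod_{j=1}^{n-1}\frac{2j+\alpha}{2j+2d-\alpha}.
\end{equation}
If $\beta<2$, all factors are positive and \eqref{eq:lower} follows by comparing them one by one. If $\beta\geq2$, then $q_k\geq-|b_1|=q_2$ and $p_k\leq p_2$. So the left side of \eqref{eq:lower} is at most $1$ and the right side is at least $1$.

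\medskip\noindent\textit{Step 2: the upper bound.}
By Step~1 we may assume $k\geq3$. Note first that $q_3\geq-p_3$. Indeed, $q_3=b_1b_2$ is negative only for $2<\beta<4$, and then $|b_1|<\frac1d<a_1$ and $0<b_2<a_2$.

Define $\theta\in(0,1]$ by
\[
p_3^\theta=\max\{p_3,q_3\}.
\]
Then $|b_1b_2|=|q_3|\leq p_3^\theta=a_1^\theta a_2^\theta$, so $|b_i|\leq a_i^\theta$ for at least one $i\in\{1,2\}$. For every $j\geq3$, \eqref{eq:ab} now gives
\[
-a_j^\theta\leq-a_i^\theta\leq b_i\leq b_j\leq a_j\leq a_j^\theta.
\]
Thus $|b_j|\leq a_j^\theta$ for $j\geq3$, and hence $|q_k|\leq p_k^\theta$. By the concavity of $p\mapsto p^\theta$, the slope $(1-p^\theta)/(1-p)$ is nonincreasing on $(0,1)$. Since $p_k\leq p_3$, we conclude that
\[
X_k\leq\frac{1-p_k}{1-p_k^\theta}\leq\frac{1-p_3}{1-p_3^\theta}=\max\{1,X_3\}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:appendix}
The constants in \eqref{eq:gamma**} and \eqref{eq:gamma*} satisfy \eqref{eq:supinf}.
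\end{corollary}

\begin{proof}
Since $X_k\to1$, Lemma~\ref{lem:appendix} gives $\inf_kX_k=X_2$ and $\sup_kX_k=\max\{1,X_3\}$. From \eqref{eq:factor}, \eqref{eq:telescope} and \eqref{eq:lambda1}, in this order, we find
\[
X_2=\frac{(d-1-\alpha)(2d+\beta)}{(d-1+\beta)(2d-\alpha)},\qquad X_3=\frac{2d+2+\beta}{2d+2-\alpha}\,X_2,\qquad\kappa X_2=\gamma_{**}.
\]
This identifies the infimum. It also shows that the two expressions in \eqref{eq:gamma*} are $\kappa X_3$ and $\kappa$, so it remains to compare $X_3$ with $1$. With $t\defeq d-1-\alpha$ and $\tau\defeq d-1+\beta>t$,
\[
X_3-1=\frac{t(\tau+d+1)(\tau+d+3)}{\tau(t+d+1)(t+d+3)}-1=\frac{(\tau-t)\bigl(t\tau-(d+1)(d+3)\bigr)}{\tau(t+d+1)(t+d+3)}.
\]
As $t\tau-(d+1)(d+3)=t(\beta-\beta_*)$, we have $X_3\geq1$ exactly when $\beta\geq\beta_*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Asc} G.~Ascione, \emph{A spherical rearrangement proof of the stability of a Riesz-type inequality and an application to an isoperimetric type problem}, ESAIM Control Optim. Calc. Var. \textbf{28} (2022); arXiv:2105.08012.

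\bibitem{BCT} M.~Bonacini, R.~Cristoferi and I.~Topaloglu, \emph{Stability of the ball for attractive-repulsive energies}, SIAM J. Math. Anal. \textbf{56} (2024), 588--615; arXiv:2207.00388.

\bibitem{BonTop} M.~Bonacini and I.~Topaloglu, \emph{Stability and minimality of the ball for attractive-repulsive energies with perimeter penalization}, Interfaces Free Bound., doi:10.4171/IFB/548; arXiv:2502.09406.

\bibitem{BurCha} A.~Burchard and G.~R.~Chambers, \emph{A stability result for Riesz potentials in higher dimensions}, arXiv:2007.11664.

\bibitem{BurChoTop} A.~Burchard, R.~Choksi and I.~Topaloglu, \emph{Nonlocal shape optimization via interactions of attractive and repulsive potentials}, Indiana Univ. Math. J. \textbf{67} (2018), 375--395.

\bibitem{Chr} M.~Christ, \emph{A sharpened Riesz--Sobolev inequality}, arXiv:1706.02007.

\bibitem{FFMMM} A.~Figalli, N.~Fusco, F.~Maggi, V.~Millot and M.~Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. \textbf{336} (2015), 441--507.

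\bibitem{FraLie19} R.~L.~Frank and E.~H.~Lieb, \emph{A note on a theorem of M.~Christ}, arXiv:1909.04598.

\bibitem{FraLie21} R.~L.~Frank and E.~H.~Lieb, \emph{Proof of spherical flocking based on quantitative rearrangement inequalities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{22} (2021), 1241--1263.

\bibitem{Fug} B.~Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. \textbf{314} (1989), 619--638.

\bibitem{FusPra} N.~Fusco and A.~Pratelli, \emph{Sharp stability for the Riesz potential}, ESAIM Control Optim. Calc. Var. \textbf{26} (2020); arXiv:1909.11441.

\bibitem{Gro} H.~Groemer, \emph{Geometric Applications of Fourier Series and Spherical Harmonics}, Cambridge University Press, 1996.

\bibitem{LuoWei} S.~Luo and J.~Wei, \emph{On minima of the Riesz and Yukawa atomic energies}, arXiv:2612.05781.

\bibitem{SidVeg} T.~C.~Sideris and L.~Vega, \emph{Stability in $L^1$ of circular vortex patches}, Proc. Amer. Math. Soc. \textbf{137} (2009); arXiv:0909.4111.

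\end{thebibliography}

\end{document}
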